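\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{N}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}\def\cE{\mathcal{E}}\def\cS{\mathcal{S}}
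\def\fa{\mathfrak{a}}\def\fp{\mathfrak{p}}\def\fP{\mathfrak{P}}
\def\eps{\varepsilon}

\begin{document}
\title[Ray class groups for almost all moduli]
{Ray class groups of quadratic number fields for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heuristic of Bartel and Pagano predicts that, at odd primes, the Arakelov
ray class group of a quadratic field is a uniformly random extension of its
Arakelov class group. In particular it predicts equidistribution of fundamental
units modulo an integer. We prove these predictions unconditionally, up to an
arbitrarily small error, for almost all moduli with a given number of prime
factors. Modulo cubes, the modulus may stay bounded while the discriminant
tends to infinity, and only boundedly many prime moduli are exceptional.
Modulo $n$-th powers, for any odd $n$, the discriminant may be exponentially
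large in a power of the modulus. As an application we obtain, in the same sense,
the Cohen--Lenstra distribution for the $3$-ranks of Picard groups of localised
quadratic orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Units modulo a prime}
Let $F$ be a real quadratic field, with discriminant $D_F$, quadratic character
$\chi_F$, and fundamental unit $\eps_F$. If $D_F\equiv5\pmod 8$, then
$(\cO_F/2)^\times$ has order $3$, and a question of Eisenstein asks when
$\eps_F$ is trivial in this group. Stevenhagen \cite{Ste} conjectured that this
happens for a third of these fields, and he deduced from the
Davenport--Heilbronn theorem \cite{DH} that the upper density is at most $1/2$.
Breuer and Punch \cite{BrP} showed that it happens for $\gg X^{5/6}$
discriminants up to $X$.

Stevenhagen's conjecture is now the smallest case of a general model for ray
class groups, due to Pagano and Sofos \cite{PS} for imaginary quadratic fields
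and to Bartel and Pagano \cite{BP} for real ones. At odd primes, the evidence
given for the model is one average, namely Varma's mean of the $3$-torsion
\cite{Varma}. Lecouturier and Maire \cite{LM} have since produced, under a
non-emptiness hypothesis, $\gg\sqrt X/\log X$ fields with an indivisibility
property for the ray class number. A second moment bound announced by Pagano
(see \cite[Remark 7.1]{TK}) would give positive proportions at the prime $3$.
None of these results determines the value of a proportion.

In this paper we determine such values for almost all moduli. Here is the
simplest instance. Let $p\neq3$ be a prime. Among the real quadratic fields with
$D_F<X$ and $\chi_F(p)\equiv p\pmod 3$, let $\delta_X(p)$ be the proportion for
which $\eps_F$ is a cube modulo $p$. (For the other fields it is always a cube.)
The model predicts $\delta_X(p)\to1/3$, and the case $p=2$ is Stevenhagen's
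conjecture.

\begin{theorem}\label{thm:unit}
As $X\to\infty$, one has
$$
\sum_{p\leq X^{1/8},\ p\neq3}\frac{p}{p+1}\Big(\delta_X(p)-\frac13\Big)^2
\leq\frac29+o(1).
$$
\end{theorem}

Thus $\delta_X(p)$ is within $\eta$ of $1/3$ for all but $O(\eta^{-2})$ of these
primes, however large $X$ is. If the densities $\lim_X\delta_X(p)$ exist, then
they tend to $1/3$ as $p\to\infty$.

\subsection{The heuristic}\label{sec:heuristic}
Fix a signature, real or imaginary. Let $\cF_X$ be the set of quadratic fields
$F\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ of that signature with $|D_F|<X$, and put
$N_X=\#\cF_X$. For a positive integer $m$, the Arakelov ray class group of
\cite{BP} sits in an exact sequence
\begin{equation}\label{eq:ara}
0\to(\cO_F/m)^\times/\{\pm1\}\to\Pic^0_F(m)\to\Pic^0_F\to0
\end{equation}
of modules over the Galois group $C_2$ of $F$. The group $\Pic^0_F$ is
isomorphic to $\Cl_F$ if $F$ is imaginary and to $\Cl_F\oplus\R/\Z$ if $F$ is
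real, and $C_2$ acts on it by $-1$. The sequence determines both the ordinary
ray class group and the reduction of the units modulo $m$ \cite[\S3]{BP}.

Let $n>1$ be odd, let $S$ be the set of its prime divisors, and let
$m=p_1\cdots p_t$ be a product of distinct primes outside $S$. Let $R$ be one of
the $2^t$ rings $\prod_iR_{p_i}$, where each $R_p$ is $\F_p\times\F_p$ or
$\F_{p^2}$. The set $\cF_X(R)$ of $F\in\cF_X$ with $\cO_F/m\cong R$ has limiting
density
$$
w_m=\prod_{p\mid m}\frac{p}{2(p+1)}.
$$
Put $U_R=R^\times/R^{\times n}$, and let $U_R^-$ be the summand on which $C_2$
acts by $-1$. For $F\in\cF_X(R)$, take the $S^\infty$-torsion of \eqref{eq:ara}
and push it out to $U_R$. Let $\Theta_F(m)$ be the isomorphism class of the
resulting extension of $\Pic^0_F(S^\infty)$ by $U_R$. As in \cite{BP},
isomorphisms must act on $U_R$ through ring automorphisms of $R$. The pushout
loses nothing if the $S$-part of each $p_i^2-1$ divides $n$. For $n=3$ this
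means $p_i\not\equiv\pm1\pmod 9$.

For a finite abelian $S$-group $G$, put $C_G=G$ in the imaginary case and
$C_G=G\oplus(\Q/\Z)(S^\infty)$ in the real case, with $C_2$ acting by $-1$. Let
$\bP_{R,G}$ be the law of the isomorphism class of a uniformly random element of
$\Ext^1_{C_2}(C_G,U_R)$. By \cite[\S4.1]{BP}, the heuristic predicts that
$\Theta_F(m)$ has the limiting law
$$
\bP_R=\sum_G\mu_{\rm CL}(G)\,\bP_{R,G},
$$
where $\mu_{\rm CL}$ is the Cohen--Lenstra distribution \cite{CL}. It therefore
makes two claims: the Cohen--Lenstra conjecture, and the new claim that the
extension is uniform once the class group is given. We measure the failure of
the second claim by
$$
\Delta_X(m,G)=\sum_R\sum_\Theta\Big|
\frac{\#\{F\in\cF_X(R):\Theta_F(m)=\Theta\}}{N_X}
-w_m\nu_X(G)\bP_{R,G}(\Theta)\Big|.
$$
Here $\Theta$ runs over the isomorphism classes of extensions of $C_G$ by $U_R$,
and $\nu_X(G)$ is the actual proportion of $F\in\cF_X$ with
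$\Cl_F(S^\infty)\cong G$. In the real case we also put
$$
\Delta_X(m,\eps)=\sum_R\sum_O\Big|
\frac{\#\{F\in\cF_X(R):\eps_F\text{ maps into }O\}}{N_X}
-w_m\frac{\#O}{\#U_R^-}\Big|,
$$
where $O$ runs over the orbits of $\Aut R$ on $U_R^-$. The symbol $\bullet$ will
stand either for a group $G$ or, in the real case, for $\eps$. The heuristic
predicts $\Delta_X(m,\bullet)\to0$.

\subsection{The main results}
\begin{theorem}\label{thm:three}
Let $n=3$ and $t\geq1$. For every $X\geq10$ and every set $\cP$ of primes
$p\leq X^{1/8}$, $p\neq 3$, one has
$$
\sum_m\Delta_X(m,\bullet)^2\ll_{t,\bullet}(\#\cP)^{t-1},
$$
where $m$ runs over the products of $t$ distinct primes in $\cP$.
\end{theorem}

The sum has $\binom{\#\cP}{t}$ terms, and $\cP$ may be kept fixed as
$X\to\infty$. For prime moduli the whole sum is bounded.

\begin{theorem}\label{thm:all}
For every odd $n>1$ there exists $c>0$ with the following property. Let $t\geq1$
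and $P\geq10n$. Then all but $O(P^{t-c})$ of the products $m$ of $t$ distinct
primes in $(P,2P]$ satisfy
$$
\Delta_X(m,\bullet)\ll P^{-c}\qquad
\text{for all $X$ with }P\leq X\leq\exp(P^c).
$$
The implied constants depend only on $n$, $t$, and $\bullet$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[leftmargin=*]
\item These results fall short of the full heuristic. We do not prove
$\Delta_X(m,\bullet)\to0$ for an individual $m$, so Stevenhagen's conjecture
remains open, and we do not prove the Cohen--Lenstra conjecture for $\Cl_F$. The
exceptional moduli in Theorems \ref{thm:unit} and \ref{thm:three} may depend on
$X$. For $n>3$ the modulus has to grow at least like a power of $\log X$.
\item The idea behind Theorems \ref{thm:unit} and \ref{thm:three} is as follows.
Each subgroup of order $3$ in $\Pic^0_F$ gives a cubic field. We cannot describe
the cubic fields that come from units, but we know how many there are: one for
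each $F$, which is two thirds of the total. Splitting types at different primes
are independent in the whole family, so a subset of positive density can be
biased at only boundedly many primes. The last step is the mechanism of
Elliott's dual Tur\'an--Kubilius inequality \cite[Ch.~4]{Elliott}. Cubic fields
were first applied to this problem in \cite{Ste}, and local equidistribution of
Selmer elements is used to control rational points in \cite{BS}.
\item For one field and varying modulus, equidistribution follows from
Chebotarev's theorem (compare \cite[\S1]{LM}). In Theorem \ref{thm:all} we reach
small moduli by Linnik's amplification of the large sieve, in the form developed
by Duke and Kowalski \cite{DK}.
\end{enumerate}
\end{remarks}

\subsection{Consequences}
For almost all prime moduli, the heuristic at $3$ follows from the classical
conjecture on class groups alone.

\begin{corollary}\label{cor:CL}
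Let $n=3$, and suppose that $\nu_X(G)\to\mu_{\rm CL}(G)$ for every $G$. Let
$\eta>0$. Then for all sufficiently large $X$, for all but $O_\eta(1)$ primes
$p\leq X^{1/8}$, and for both rings $R$, the law of $\Theta_F(p)$ on $\cF_X(R)$
is within $\eta$ of $\bP_R$ in total variation.
\end{corollary}

After inverting some primes, we obtain a Cohen--Lenstra law with no hypothesis.
Let $T$ be a finite set of primes. Put $v=\#T$ in the imaginary case and
$v=\#T+1$ in the real case. Let $\cF_X(T,m)$ be the set of $F\in\cF_X$ in which
the primes of $T$ split and for which $\chi_F(p)\equiv p\pmod3$ for all
$p\mid m$.

\begin{theorem}\label{thm:orders}
Let $u\in\Z_{\geq0}$ and $\eta>0$. Let $t$ be sufficiently large, and fix $T$
with $v=t+u$. Let $X$ be sufficiently large, and let $\cP$ be any set of primes
$p\leq X^{1/8}$ outside $T\cup\{3\}$. Then all but
$O_{T,\eta}((\#\cP)^{t-1})$ of the products $m$ of $t$ distinct primes in $\cP$
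have the following property. For every $j\geq0$, the proportion of
$F\in\cF_X(T,m)$ for which $\Pic((\Z+m\cO_F)[1/T])$ has $3$-rank $j$ is within
$\eta$ of
\begin{equation}\label{eq:CLrank}
3^{-j(j+u)}\prod_{i>j}(1-3^{-i})\prod_{i=1}^{j+u}(1-3^{-i})^{-1}.
\end{equation}
\end{theorem}

For $u=0$ and $u=1$ these are the rank distributions conjectured in \cite{CL}
for imaginary and for real quadratic fields.

\subsection{Notation}
We write $G_K$ for the absolute Galois group of a field $K$, and
$\alpha\mapsto\bar\alpha$ for the non-trivial automorphism of a quadratic
algebra. We always assume $X\geq10$. Counting squarefree integers in residue
classes gives the standard estimates
\begin{equation}\label{eq:quad}
\begin{gathered}
N_X=3X/\pi^2+O(X^{1/2}),\\
\#\{F\in\cF_X:\chi_F(p)=s\}=w_pN_X+O(pX^{1/2})\qquad(s=\pm1),
\end{gathered}
\end{equation}
and shows that such conditions at finitely many fixed primes are asymptotically
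independent.

\section{Extension classes and power residues}\label{sec:reduction}
In this section we reduce the main theorems to an inequality for sums of power
residue symbols. Throughout, $d>1$ is a divisor of $n$, and $F$ is a quadratic
field other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$.

\subsection{Selmer groups}
An element of $\Pic^0_F(m)$ is represented by a pair $(\fa,y)$, where $\fa$ is a
fractional ideal prime to $m$, and $y$ is a tuple of positive real numbers,
indexed by the infinite places, of norm $\Nm\fa$. One divides out the pairs
$((\alpha),|\alpha|)$ with $\alpha\equiv1\pmod m$. The first map in
\eqref{eq:ara} sends the residue of $\alpha$ to $((\alpha),|\alpha|)$. Put
$$
\Sel_d(F)=\{\alpha\in F^\times:(\alpha)=\fa^d
\text{ for some fractional ideal }\fa\}/F^{\times d}.
$$
The following lemma extends an observation on units in \cite[\S4.2]{BP}.

\begin{lemma}\label{lem:selmer}
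\begin{enumerate}[leftmargin=*,label={\rm(\alph*)}]
\item The map $\alpha\mapsto(\fa,|\alpha|^{1/d})$ is an isomorphism
$\Sel_d(F)\to\Pic^0_F[d]$.
\item Every class in $\Sel_d(F)$ has a representative of norm $1$ that is prime
to $m$.
\item Under {\rm(a)}, the connecting homomorphism of \eqref{eq:ara} for
multiplication by $d$ is the reduction map from $\Sel_d(F)$ to
$(\cO_F/m)^\times$ modulo $d$-th powers.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Surjectivity holds by definition. If
$(\fa,|\alpha|^{1/d})=((\gamma),|\gamma|)$, then $\alpha/\gamma^d$ is a unit all
of whose absolute values are $1$. It is therefore $\pm1$, which is a $d$-th
power.

(b) After multiplying $\alpha$ by a $d$-th power, we may assume that $\fa$ is
prime to $m$. Since $\alpha\bar\alpha=\pm(\Nm\fa)^d$ is a $d$-th power,
$(\alpha/\bar\alpha)^{(d+1)/2}$ represents the same class as $\alpha$.

(c) If $\fa$ is prime to $m$, then $(\fa,|\alpha|^{1/d})$ defines an element of
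$\Pic^0_F(m)$, and $d$ times that element is $((\alpha),|\alpha|)$.
\end{proof}

\subsection{Dihedral representations}
Let $p$ be a prime with $p\equiv s\pmod d$, where $s=\pm1$. Put
$R_p=\F_p\times\F_p$ if $s=1$ and $R_p=\F_{p^2}$ if $s=-1$. The group $R_p^1$ of
elements of norm $1$ is cyclic of order $p-s$. Fix a prime $\fP$ of $\Q(\mu_d)$
above $p$, and one of the two surjective ring homomorphisms
$R_p\to\Z[\mu_d]/\fP$. The congruence
$$
\psi_p(x)\equiv x^{(p-s)/d}\pmod{\fP}
$$
defines an isomorphism $\psi_p\colon R_p^1/(R_p^1)^d\to\mu_d$. For
$\alpha\in\Sel_d(F)$, choose a representative of norm $1$ prime to $p$, and put
$$
\lambda_p(\alpha)=\sum_r\psi_p(r^{-1}(\alpha)),
$$
where $r$ runs over the ring isomorphisms $R_p\to\cO_F/p$. The sum is empty
unless $\chi_F(p)=s$, in which case it consists of two mutually inverse roots of
unity. In particular $\lambda_p(\alpha)\in[-2,2]$. Two representatives of norm
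$1$ differ by the $d$-th power of an element of norm $1$, so $\lambda_p(\alpha)$
is well defined.

Let $k$ be the maximal real subfield of $\Q(\mu_d)$, and put $\fp=\fP\cap k$, a
prime of norm $p$. The group $G_k$ acts on $\mu_d$ through a character
$\theta\colon G_k\to\{\pm1\}$.

\begin{lemma}\label{lem:dihedral}
Suppose that $F\not\subset\Q(\mu_d)$, and let $E_F/k$ be the quadratic extension
cut out by $\theta\chi_F$. Let $\alpha\in\Sel_d(F)$ be non-trivial. Then there
is a non-trivial character $\xi\colon G_{E_F}\to\mu_d$, unramified outside $d$
and inverted under conjugation by $G_k\setminus G_{E_F}$, whose induction
$\rho_\alpha$ to $G_k$ satisfies
$$
\tr\rho_\alpha(\Frob_\fp)=\lambda_p(\alpha)
$$
for all primes $p\equiv\pm1\pmod d$ not dividing $D_F$.
\end{lemma}
\begin{proof}
Write $\chi=\chi_F$. Take $\alpha$ of norm $1$, and let $\beta^d=\alpha$. Then
$$
b(\sigma)=\sigma(\beta)^{\chi(\sigma)}/\beta\qquad(\sigma\in G_\Q)
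$$
is a cocycle with values in $\mu_d\otimes\chi$. The group $G_k$ acts on this
module through $\theta\chi$. Hence the restriction $\xi$ of $b$ to $G_{E_F}$ is
a character, and it is inverted by $G_k\setminus G_{E_F}$.

Over the quadratic extension $F(\mu_d)$ of $E_F$, the character $\xi$ becomes
the Kummer character of $\alpha$, which is unramified outside $d$. Since $\xi$
has odd order, it too is unramified outside $d$. The kernel of
$H^1(F,\mu_d)\to H^1(F(\mu_d),\mu_d)$ is $H^1((\Z/d)^\times,\mu_d)$. This group
vanishes, because the central element $-1$ acts by inversion and $d$ is odd.
Hence $\xi$ is non-trivial.

Multiplying $\beta$ by an element of $F$ of norm $1$ does not change $b$, so we
may assume that $\alpha$ is prime to $p$. Let $\sigma\in G_\Q$ be a Frobenius
element at a prime above $\fP$. Then $\sigma\in G_k$ and $\theta(\sigma)=s$. If
$\chi(p)=-s$, then $\sigma\notin G_{E_F}$ and the trace is $0$. If $\chi(p)=s$,
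then the trace is $b(\sigma)+b(\sigma)^{-1}$, and modulo the chosen prime one
has $b(\sigma)\equiv\beta^{ps-1}=\alpha^{s(p-s)/d}$. In both cases the trace is
$\lambda_p(\alpha)$.
\end{proof}

\subsection{Marked families}
Let $H$ be a finite abelian group killed by $n$, with $C_2$ acting by $-1$. A
\emph{marked family} is an arbitrary set $\cA$ of quadratic fields, together
with an embedding $j_F\colon H\to\Pic^0_F$ for each $F\in\cA$. Put
$\cA_X=\cA\cap\cF_X$ and $\cE_R=\Ext^1_{C_2}(H,U_R)$.

A field $F\in\cA\cap\cF_X(R)$ admits $2^t$ ring isomorphisms
$r\colon R\to\cO_F/m$. For each of them, pulling \eqref{eq:ara} back along $j_F$
and pushing it out to $U_R$ gives a class $e(F,r)\in\cE_R$. For $e\in\cE_R$ put
$$
\phi_R(e)=\frac{\#\{(F,r):F\in\cA_X,\ e(F,r)=e\}}{2^tN_X}
-\frac{w_m\#\cA_X}{N_X\#\cE_R},
$$
and let $\Delta_X(m,\cA)=\sum_R\sum_e|\phi_R(e)|$.

We make $e(F,r)$ explicit. Let $s_i=\pm1$ be the splitting type of $R_{p_i}$,
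and put $d_i=\gcd(n,p_i-s_i)$. Then $U_R^-=\bigoplus_iV_i$, where
$V_i=R_{p_i}^1/(R_{p_i}^1)^{d_i}$ is cyclic of order $d_i$. Since $n$ is odd, we
have
\begin{equation}\label{eq:ext}
\cE_R=\bigoplus_i\Ext^1(H,V_i)\cong\bigoplus_i\Hom(H[d_i],V_i).
\end{equation}
The last map takes connecting homomorphisms for multiplication by $d_i$, and one
checks on cyclic groups $H$ that it is an isomorphism. By Lemma
\ref{lem:selmer}, the $i$-th component of $e(F,r)$ sends $h\in H[d_i]$ to the
residue in $V_i$ of $j_F(h)\in\Pic^0_F[d_i]\cong\Sel_{d_i}(F)$.

\begin{lemma}\label{lem:marking}
For each $\bullet$ there is a marked family $\cA$ such that
$\Delta_X(m,\bullet)\leq\Delta_X(m,\cA)$ for all $m$ and $X$.
\end{lemma}
\begin{proof}
For $\bullet=\eps$, take all real quadratic fields and $H=\Z/n$, and let
$j_F(1)=(\cO_F,|\eps_F|^{1/n})$. Then $j_F(n/d_i)$ corresponds to
$\eps_F\in\Sel_{d_i}(F)$. So \eqref{eq:ext} identifies $\cE_R$ with $U_R^-$, and
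$e(F,r)$ with the image of $\eps_F$. Sum $\phi_R$ over each orbit and use the
triangle inequality.

For $\bullet=G$, take the fields with $\Cl_F(S^\infty)\cong G$. Choose
isomorphisms $C_G\to\Pic^0_F(S^\infty)$, and let $j_F$ be their restrictions to
$H=C_G[n]$. The sequence $0\to H\to C_G\xrightarrow{n}nC_G\to0$ gives an exact
sequence
$$
\Ext^1(nC_G,U_R^-)\to\Ext^1(C_G,U_R^-)\to\Ext^1(H,U_R^-)\to0.
$$
Every class on $nC_G$ is the restriction of a class $x$ on $C_G$, so the first
map sends it to $nx=0$. Hence the second map is an isomorphism. Thus $e(F,r)$
determines $\Theta_F(m)$, and the uniform measure on $\cE_R$ pushes forward to
$\bP_{R,G}$. The triangle inequality again gives the result.
\end{proof}

\begin{definition}\label{def:B}
Let $\cP$ be a finite set of primes outside $S$. Let $B(X,\cP)$ be the least
$B\geq1$ such that the following inequalities hold, where $F$ runs over any
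subset of $\cF_X$ and the coefficients $a_F\in[-1,1]$ are arbitrary.
\begin{enumerate}[leftmargin=*,label={\rm(\roman*)}]
\item One has $\sum_{p\in\cP}\big(\sum_Fa_F\chi_F(p)\big)^2\leq BN_X^2$.
\item For every divisor $d>1$ of $n$ and every choice of non-trivial elements
$\alpha_F\in\Sel_d(F)$, one has
$$
\sum_{p\in\cP,\ p\equiv\pm1\,(d)}\Big(\sum_Fa_F\lambda_p(\alpha_F)\Big)^2
\leq BN_X^2.
$$
\end{enumerate}
\end{definition}

Only one Selmer element per field occurs in (ii). Nevertheless, $B(X,\cP)$
controls markings of any rank.

\begin{proposition}\label{prop:reduction}
For every marked family one has
$$
\sum_m\Delta_X(m,\cA)^2\ll_{n,t,H}B(X,\cP)\,(\#\cP)^{t-1},
$$
where $m$ runs over the products of $t$ distinct primes in $\cP$.
\end{proposition}
\begin{proof}
By \eqref{eq:ext}, the characters of $\cE_R$ are the maps
$(e_i)_i\mapsto\prod_i\psi_{p_i}(e_i(h_i))$, indexed by
$h=(h_i)_i\in\prod_iH[d_i]$. Factors with $d_i=1$ are omitted. The corresponding
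Fourier coefficient of $\phi_R$ is
\begin{equation}\label{eq:fourier}
\hat\phi_R(h)=\frac1{N_X}\sum_{F\in\cA_X}
\Big(\prod_{i=1}^t\Lambda_i(F)-w_m\mathbf 1_{h=0}\Big).
\end{equation}
Here $\Lambda_i(F)=\mathbf 1_{\chi_F(p_i)=s_i}$ if $h_i=0$. Otherwise
$\Lambda_i(F)=\frac12\lambda_{p_i}(j_F(h_i))$, where $j_F(h_i)$ is viewed as a
non-trivial element of $\Sel_{d_i}(F)$. In both cases $\Lambda_i(F)\in[-1,1]$.

Fourier inversion gives $\sum_e|\phi_R(e)|\leq\sum_h|\hat\phi_R(h)|$. There are
boundedly many possibilities for the data $(s_i,d_i,h_i)_i$. By Cauchy--Schwarz
it therefore suffices to fix these data, and to bound the sum of
$\hat\phi_R(h)^2$ over the tuples $(p_1,\dots,p_t)$ compatible with them.

Suppose that $h_i\neq0$ for some $i$. Fix the primes other than $p_i$, and apply
(ii) with $a_F=\prod_{l\neq i}\Lambda_l(F)$. The sum over $p_i$ is at most
$B(X,\cP)$, and the other primes can be chosen in at most $(\#\cP)^{t-1}$ ways.

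If $h=0$, write
$$
\prod_i\Lambda_i(F)-w_m=\sum_i(\Lambda_i(F)-w_{p_i})
\prod_{l<i}\Lambda_l(F)\prod_{l>i}w_{p_l},
$$
and note that
$$
\Lambda_i(F)-w_{p_i}=\frac{s_i\chi_F(p_i)}2+\frac1{2(p_i+1)}
-\frac12\mathbf 1_{p_i\mid D_F}.
$$
The first term is treated as before, using (i). At most $X/p_i$ fields in
$\cF_X$ have $p_i\mid D_F$, so the other two terms contribute $O(1/p_i)$ to
\eqref{eq:fourier}. Since $\sum_pp^{-2}<1\leq B(X,\cP)$, the result follows.
\end{proof}

\section{Bounded moduli at the prime $3$}\label{sec:three}
In this section $n=3$, so that $k=\Q$. We prove Theorems \ref{thm:unit} and
\ref{thm:three} and their consequences.

\subsection{Cubic fields}
We use the Davenport--Heilbronn theorem \cite{DH} that $\#\Cl_F[3]$ has mean
$4/3$ over real and $2$ over imaginary quadratic fields. We also use the
following case of a theorem of Bhargava, Taniguchi, and Thorne
\cite[Theorem 1.3]{BTT}.

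\begin{theorem}\label{thm:BTT}
Fix a sign, a finite set $Q$ of primes, and an \'etale cubic $\Q_q$-algebra
$A_q$ for each $q\in Q$. Consider the isomorphism classes of cubic fields $L$
with discriminant of that sign and $|\disc L|<Y$, such that
$L\otimes\Q_q\cong A_q$ for $q\in Q$ and no prime outside $Q$ is totally
ramified. Their number is $aY+O(Y^{5/6})$ for a constant $a$.

Suppose that each of the distinct primes $p_1,\dots,p_j\notin Q$ is in addition
prescribed to be totally split, or to be inert. Then the main term is multiplied
by $w_{p_i}/3$, respectively $2w_{p_i}/3$, for each $i$, and the error term is
$O_{Q,\epsilon}(Y^{5/6}+(p_1\cdots p_j)^{2/3}Y^{2/3+\epsilon})$.
\end{theorem}

Let $T$ be a finite set of primes, which is empty except in the proof of Theorem
\ref{thm:orders}. Let $\Sel_3^T(F)$ be the group of classes in
$F^\times/F^{\times3}$ that are inverted by $C_2$ and whose valuations at all
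primes not above $T$ are divisible by $3$. For $T=\emptyset$ this is
$\Sel_3(F)$. For $p\notin T\cup\{3\}$, the definition of $\lambda_p$ and the
computation of the trace in Lemma \ref{lem:dihedral} apply unchanged to
$\Sel_3^T(F)$.

Let $\Omega_X$ be the set of pairs $\omega=(F,\{\alpha,\alpha^{-1}\})$ with
$F\in\cF_X$ and $1\neq\alpha\in\Sel_3^T(F)$. We regard $\lambda_p$ as a function
on $\Omega_X$.

\begin{proposition}\label{prop:bessel}
There is a constant $\kappa$ such that, uniformly for all functions
$f\colon\Omega_X\to\R$, one has
$$
\Big(\sum_\omega f(\omega)\Big)^2+
\sum_{\substack{p\leq X^{1/8}\\p\notin T\cup\{3\}}}\frac1{2w_p}
\Big(\sum_\omega f(\omega)\lambda_p(\omega)\Big)^2
\leq(\kappa+o(1))N_X\sum_\omega f(\omega)^2.
$$
If $T=\emptyset$, then one may take $\kappa=3/2$ in the real case and
$\kappa=1/2$ in the imaginary case.
\end{proposition}
\begin{proof}
Since $S_3=\F_3\rtimes\{\pm1\}$, the \'etale cubic algebras with discriminant
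character $\theta\chi_F$ correspond bijectively to the elements of
$H^1(\Q,\mu_3\otimes\chi_F)$ up to inversion. Fields correspond to non-trivial
classes. By Kummer theory, this cohomology group is the part of
$F^\times/F^{\times3}$ inverted by $C_2$, and $\alpha$ corresponds to the
cocycle $b$ in the proof of Lemma \ref{lem:dihedral}. The same description holds
over each $\Q_q$, compatibly with completion.

Let $L$ be the cubic field attached to $(F,\{\alpha,\alpha^{-1}\})$, and put
$Q=T\cup\{3\}$. A prime $q\neq3$ is totally ramified in $L$ if and only if its
inertia group has image of order divisible by $3$. This happens if and only if
some valuation of $\alpha$ above $q$ is prime to $3$. For $q\in Q$, the algebra
$L\otimes\Q_q$ determines $F\otimes\Q_q$ and the local class of $\alpha$ up to
inversion. Thus $\alpha\in\Sel_3^T(F)$ if and only if no prime outside $Q$ is
totally ramified in $L$ and the tuple $(L\otimes\Q_q)_{q\in Q}$ lies in a
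certain finite set.

Now $\disc L$ is the discriminant of $\Q(\sqrt{-3D_F})$ times a square that is
divisible only by totally ramified primes. For the fields just described,
$\disc L/D_F$ is therefore a negative rational number determined by
$(L\otimes\Q_q)_{q\in Q}$. The cubic fields for which $F$ would be
$\Q\times\Q$, $\Q(\sqrt{-1})$, or $\Q(\sqrt{-3})$ have bounded discriminant.
Apart from these $O(1)$ fields, $\Omega_X$ is a disjoint union of finitely many
families as in Theorem \ref{thm:BTT}, each with $Y$ a constant multiple of $X$.
In particular $\#\Omega_X=(\kappa+o(1))N_X$ for some $\kappa$. If $T=\emptyset$,
then $\kappa$ is the mean of $(\#\Sel_3(F)-1)/2$. Since $\#\Sel_3(F)$ is
$3\#\Cl_F[3]$ for real and $\#\Cl_F[3]$ for imaginary $F$, we get the stated
values.

The representation $\rho_\alpha$ is the two-dimensional representation attached
to $L$. So for $p\notin Q$, the value $\lambda_p(\alpha)$ is $2$ if $p$ is
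totally split in $L$, it is $-1$ if $p$ is inert, and it is $0$ otherwise. For
distinct $p,p'\leq X^{1/8}$ outside $Q$, Theorem \ref{thm:BTT} gives
\begin{gather*}
\sum_\omega\lambda_p(\omega)\ll X^{5/6+\epsilon},\qquad
\sum_\omega\lambda_p(\omega)\lambda_{p'}(\omega)\ll X^{5/6+\epsilon},\\
\sum_\omega\lambda_p(\omega)^2=2w_p\#\Omega_X+O(X^{5/6+\epsilon}).
\end{gather*}
Consider the Gram matrix of the functions $1$ and $\lambda_p/\sqrt{2w_p}$ on
$\Omega_X$. It has $O(X^{1/8})$ rows, and it differs entrywise by
$O(X^{5/6+\epsilon})$ from $\#\Omega_X$ times the identity. As
$\frac18+\frac56<1$, its largest eigenvalue is $(\kappa+o(1))N_X$. That
eigenvalue is the squared norm of the linear map sending $f$ to its inner
products with these functions, which proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Take $T=\emptyset$, and let $f$ be the indicator function of the $N_X$ pairs
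$(F,\{\eps_F,\eps_F^{-1}\})$. If $\chi_F(p)\equiv p\pmod3$, then
$\lambda_p(\eps_F)$ is $2$ or $-1$ according as $\eps_F$ is a cube modulo $p$ or
not. Otherwise it is $0$. By \eqref{eq:quad}, uniformly for $p\leq X^{1/8}$,
$$
\sum_\omega f(\omega)\lambda_p(\omega)=(1+o(1))\,w_pN_X\,(3\delta_X(p)-1).
$$
Dividing the inequality of Proposition \ref{prop:bessel} by $N_X^2$, we obtain
$$
1+(1+o(1))\sum_p\frac{9p}{4(p+1)}\Big(\delta_X(p)-\frac13\Big)^2
\leq\frac32+o(1),
$$
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:marking} and Proposition \ref{prop:reduction}, it suffices to
show that $B(X,\cP)\ll1$. For (ii), apply Proposition \ref{prop:bessel} to the
function that equals $a_F$ at $(F,\{\alpha_F,\alpha_F^{-1}\})$ and vanishes
elsewhere.

For (i), consider the Kronecker symbols $D\mapsto\big(\frac Dp\big)$, $p\in\cP$,
as functions on all integers with $|D|<X$. The product of the symbols for
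$p\neq p'$ is a non-principal Dirichlet character modulo $4pp'$. The Gram matrix
thus has diagonal entries $O(X)$ and off-diagonal entries $O(X^{1/4})$, so its
largest eigenvalue is $O(X)$. Since $\sum_Fa_F^2\leq N_X$, this gives (i) with
$B\ll1$.
\end{proof}

\subsection{Cohen--Lenstra distributions}
\begin{proof}[Proof of Corollary \ref{cor:CL}]
Let $\eta'>0$, and choose a finite set of groups $G$ of total
$\mu_{\rm CL}$-mass at least $1-\eta'$. With sums over this set, we have
$\sum_G|\nu_X(G)-\mu_{\rm CL}(G)|\leq\eta'$ for large $X$. By Theorem
\ref{thm:three}, all but $O_{\eta'}(1)$ primes $p\leq X^{1/8}$ satisfy
$\sum_G\Delta_X(p,G)\leq\eta'$. For such $p$, the estimate \eqref{eq:quad} shows
that the law of $\Theta_F(p)$ and $\bP_R$ differ by $O(\eta')$ in total on the
extensions belonging to these $G$. Both are probability measures, so each gives
mass $O(\eta')$ to the remaining extensions. Now take $\eta'$ small.
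\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
Let $\cS$ be the set of fields in which all primes of $T$ split, and let
$\cA\subset\cS$ consist of those with $3\nmid\#\Pic\cO_F[1/T]$. For $F\in\cS$,
class field theory identifies $(\#(\Pic\cO_F[1/T])[3]-1)/2$ with the number of
cubic fields of discriminant $D_F$ in which the primes of $T$ are totally split.
The condition at $q\in T$ multiplies the number of cubic fields by $w_q/3$ and
the number of quadratic fields by $w_q$. Hence $\#(\Pic\cO_F[1/T])[3]$ has mean
$1+3^{-v}$ on $\cS$, a result of Klagsbrun \cite{Klagsbrun}. For large $X$, all
but a proportion $3^{-t}$ of $\cS\cap\cF_X$ therefore lies in $\cA$.

Write $\cO=(\Z+m\cO_F)[1/T]$. There is a standard exact sequence
$$
\cO_F[1/T]^\times\to(\cO_F/m)^\times/(\Z/m)^\times\to\Pic\cO
\to\Pic\cO_F[1/T]\to0.
$$
Let $R$ be the ring with $s_i\equiv p_i\pmod 3$ for all $i$, so that all $d_i$
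equal $3$. Given $r\colon R\to\cO_F/m$, the map $x\mapsto x/\bar x$ identifies
the second term modulo cubes with $\bigoplus_iV_i\cong\F_3^t$. For $F\in\cA$,
choose an isomorphism $j_F$ from $H=\F_3^v$ to the minus part of
$\cO_F[1/T]^\times\otimes\F_3$, which is a subgroup of $\Sel_3^T(F)$. Reduction
gives a $t\times v$ matrix $e(F,r)\in\bigoplus_i\Hom(H,V_i)$. The plus part of
the units maps trivially to $\bigoplus_iV_i$, so the cokernel of this matrix is
$\Pic\cO\otimes\F_3$.

Define $\phi_R$ from these matrices as in Section \ref{sec:reduction}. Its
Fourier coefficients are again given by \eqref{eq:fourier}. Proposition
\ref{prop:bessel} supplies inequality (ii) for elements of $\Sel_3^T(F)$, with
$B\ll_T1$. The proof of Proposition \ref{prop:reduction} therefore gives
$$
\sum_m\Big(\sum_e|\phi_R(e)|\Big)^2\ll_T(\#\cP)^{t-1}.
$$
The same bound holds for the family $\cS$ with $H=0$, where it controls
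$\#\cF_X(T,m)$. Since $w_m\geq3^{-t}$ and $\cS$ has positive density, we conclude
the following for every $\eta'>0$. Outside $O_{T,\eta'}((\#\cP)^{t-1})$ moduli,
the law of the $3$-rank of $\Pic\cO$ on $\cF_X(T,m)$ is within $O(3^{-t}+\eta')$
of the law of the dimension of the cokernel of a uniform $t\times(t+u)$ matrix
over $\F_3$. By the classical formula for the number of matrices of given rank,
the latter law tends to \eqref{eq:CLrank} as $t\to\infty$. Take $t$ large and
$\eta'$ small.
\end{proof}

\section{Arbitrary odd primes}\label{sec:all}
In this section we prove Theorem \ref{thm:all}. Implied constants may depend on
$n$.

\subsection{A large sieve inequality}
We treat the two parts of Definition \ref{def:B} together. For (i), put $k=\Q$
and $\rho_F=\chi_F$. For (ii), let $k$ be as in Lemma \ref{lem:dihedral} and put
$\rho_F=\rho_{\alpha_F}$. In this subsection $F$ runs over the given subset of
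$\cF_X$, with the $O(1)$ subfields of $\Q(\mu_n)$ removed. Let $\lambda_F$ be
the multiplicative function on the ideals of $\cO_k$ that is supported on
squarefree ideals prime to $nD_F$ and equals $\tr\rho_F(\Frob_\fp)$ at primes
$\fp\nmid nD_F$. It is real valued. At the chosen prime $\fp$ above $p\nmid n$
it equals $\chi_F(p)$, respectively $\lambda_p(\alpha_F)$.

\begin{lemma}\label{lem:sieve}
There is a constant $A\geq1$, depending only on $n$, such that for all
$Y\geq X^A$ and all real numbers $y_\fa$ one has
$$
\sum_F\Big(\sum_{\Nm\fa\leq Y}y_\fa\lambda_F(\fa)\Big)^2
\ll Y(\log Y)^4\sum_\fa y_\fa^2.
$$
\end{lemma}
\begin{proof}
We claim that for each $F$ and all but $O(1)$ fields $F'$, the function
$L(s,\rho_F\otimes\rho_{F'})$ is the $L$-function of a non-trivial Hecke
character of finite order, over a field of degree $O(1)$, with discriminant and
conductor at most $X^{O(1)}$. In case (i) this is clear for $F'\neq F$.

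In case (ii), one has $E_F=E_{F'}$ only if $\chi_F\chi_{F'}$ is trivial on
$G_k$, which excludes $O(1)$ fields $F'$. Otherwise put $M=E_FE_{F'}$, and let
$\xi$, $\xi'$ be the characters of Lemma \ref{lem:dihedral}. Then
$\rho_F\otimes\rho_{F'}$ is induced from the character $\xi\xi'$ of $G_M$.
Suppose that this character is trivial. Conjugating by an element of
$G_{E_{F'}}\setminus G_{E_F}$ shows that $\xi^{-1}\xi'$ is also trivial on
$G_M$. Hence $\xi^2$ is trivial on $G_M$, and so $\xi^4=1$. This is impossible,
because $\xi$ is non-trivial of odd order. The field $M$ lies in $FF'(\mu_d)$,
so its discriminant is at most $X^{O(1)}$. Finally, $\xi\xi'$ is unramified
outside $d$, and local units congruent to $1$ modulo $d^2$ at primes dividing
$d$ are $d$-th powers. Its conductor thus divides $d^2$, and the claim follows.

For such a pair, write
$$
\sum_\fa\lambda_F(\fa)\lambda_{F'}(\fa)(\Nm\fa)^{-s}
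=L(s,\rho_F\otimes\rho_{F'})Z(s).
$$
For $\operatorname{Re}s\geq3/4$, the Euler factors of $Z$ are
$1+O((\Nm\fp)^{-3/2})$ at $\fp\nmid nD_FD_{F'}$, and they are bounded at the
$O(\log X)$ other primes. So $Z$ is holomorphic and at most $X^{O(1)}$ in that
region. The $L$-function is entire, and by the convexity bound it is at most
$(X(1+|s|))^{O(1)}$ there. Mellin inversion and a shift of the contour to
$\operatorname{Re}s=3/4$ give
$$
g(F,F'):=\sum_\fa\lambda_F(\fa)\lambda_{F'}(\fa)\exp(-\Nm\fa/Y)
\ll X^{O(1)}Y^{3/4}.
$$
For the remaining pairs, we use $|\lambda_F(\fp)|\leq2$ and
$\exp(-x)\leq x^{-\sigma}$ with $\sigma=1+1/\log Y$. This gives
$|g(F,F')|\leq Y^\sigma\zeta_k(\sigma)^4\ll Y(\log Y)^4$.

There are at most $X$ fields. If $A$ is large enough, then the symmetric matrix
$g$ has absolute row sums, and hence eigenvalues, of size $O(Y(\log Y)^4)$.
Since $\exp(-\Nm\fa/Y)\gg1$ for $\Nm\fa\leq Y$, the lemma follows by duality.
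\end{proof}

\subsection{Amplification}
To apply Lemma \ref{lem:sieve} to a short sum over primes, we replace that sum
by an elementary symmetric function of its terms.

\begin{lemma}\label{lem:newton}
Let $x_1,\dots,x_N\in[-2,2]$, and let $\mathrm e_j$ be their $j$-th elementary
symmetric function. Let $\ell\geq1$ be an integer, and suppose that
$|\mathrm e_1|\geq V>0$ and $V^2\geq32N\ell$. Then
$|\mathrm e_\ell|\geq(V/2\ell)^\ell$.
\end{lemma}
\begin{proof}
After changing all signs and increasing $V$ if necessary, we have
$\mathrm e_1=V$. Then $V\leq2N$, so $V\geq16\ell$. We show by induction that
$\mathrm e_j\geq(V/2\ell)\mathrm e_{j-1}>0$ for $1\leq j\leq\ell$. The $i$-th
power sum is at most $2^iN$ in absolute value. Newton's identities and the
induction hypothesis give
$$
j\mathrm e_j\geq\mathrm e_{j-1}\Big(V-\sum_{i\geq2}2^iN(2\ell/V)^{i-1}\Big)
\geq\mathrm e_{j-1}\Big(V-\frac{16N\ell}V\Big)\geq\frac V2\,\mathrm e_{j-1},
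$$
which completes the induction.
\end{proof}

\begin{proposition}\label{prop:B}
Put $\gamma=1/(24A)$, and let $\cP$ be the set of primes in $(P,2P]$. If $P$ is
sufficiently large and $P\leq X\leq\exp(P^\gamma)$, then
$B(X,\cP)\ll P^{1-\gamma}$.
\end{proposition}
\begin{proof}
Let $p$ run over the primes occurring in (i), respectively (ii); there are at
most $P$ of them. Write $x_{F,p}$ for $\chi_F(p)$, respectively
$\lambda_p(\alpha_F)$. Put $y_p=(2N_X)^{-1}\sum_Fa_Fx_{F,p}\in[-1,1]$. Then
\begin{equation}\label{eq:dual}
\sum_p\Big(\sum_Fa_Fx_{F,p}\Big)^2
\leq2N_X\sum_F\Big|\sum_py_px_{F,p}\Big|.
\end{equation}
Call $F$ \emph{bad} if $|\sum_py_px_{F,p}|\geq V:=P^{1-\gamma}$. We will show
that there are $O(X^{1/2})$ bad fields. For this we may ignore the subfields of
$\Q(\mu_n)$.

Put $\ell=\lceil A\log X/\log P\rceil$ and $Y=(2P)^\ell\geq X^A$. Since
$X\geq P$, we have $\ell\leq2A\log X/\log P$. For large $P$ it follows that
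$8\ell^2\leq P^{2\gamma}$ and $V^2\geq32P\ell$. The $\ell$-th elementary
symmetric function of the numbers $y_px_{F,p}$ is
$\sum_\fa y_\fa\lambda_F(\fa)$. Here $\fa$ runs over the products of $\ell$
distinct chosen primes $\fp$, and $y_\fa$ is the product of the corresponding
$y_p$. We have $\Nm\fa\leq Y$ and $\sum_\fa y_\fa^2\leq P^\ell$. By Lemmas
\ref{lem:sieve} and \ref{lem:newton}, the number of bad fields is
\begin{align*}
&\ll(2\ell/V)^{2\ell}(2P)^\ell P^\ell(\log Y)^4
=(8\ell^2P^{2\gamma})^\ell(\log Y)^4\\
&\leq P^{4\gamma\ell}(\log Y)^4\ll X^{1/3}(\log X)^4\ll X^{1/2}.
\end{align*}
Each bad field contributes at most $2P$ to the sum over $F$ on the right of
\eqref{eq:dual}. That side is therefore
$\ll N_X(N_XV+X^{1/2}P)\ll N_X^2P^{1-\gamma}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $P$ is large. Put $c=\gamma/5$, and consider the $O(P^{2c})$
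numbers $X_j=P(1+P^{-c})^j\leq\exp(P^c)$, $j\geq0$. By Lemma \ref{lem:marking}
and Propositions \ref{prop:reduction} and \ref{prop:B}, we have
$$
\sum_j\sum_m\Delta_{X_j}(m,\bullet)^2\ll P^{2c}P^{t-\gamma}=P^{t-3c}.
$$
So all but $O(P^{t-c})$ moduli $m$ satisfy $\Delta_{X_j}(m,\bullet)\leq P^{-c}$
for every $j$. If $X_j\leq X<X_j(1+P^{-c})$, then $\cF_X\setminus\cF_{X_j}$ has
$O(P^{-c}N_{X_j})$ elements. Hence
$\Delta_X(m,\bullet)=\Delta_{X_j}(m,\bullet)+O(P^{-c})$, and the theorem
follows.
\end{proof}

\end{document}
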